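\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[A short proof of the dimension bound]{Indecomposable continua in exponential dynamics: a short proof of the dimension bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exponential maps, indecomposable continua, Hausdorff dimension}
\subjclass{Primary 37F35, Secondary 37B45}

\begin{document}

\begin{abstract}
Pawelec and Zdunik showed that, for an exponential map whose singular value escapes fast, the points with an unbounded trajectory inside a thin set form a set of Hausdorff dimension at most one. We give a short proof under weaker assumptions. It uses no induced map, no inverse branches and no distortion theorem. We recover the consequence that several indecomposable continua have dimension one. An example shows that thinness has to be understood as it is used in the original proof: a bound on individual vertical sections is not enough.
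\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The exponential map $f(z)=\lambda e^z$, $\lambda\ne0$, has a single singular value, the point $0$. If its trajectory tends to infinity, then the Julia set is the whole plane (see \cite{Mi} for $\lambda=1$ and \cite{EL} in general). The escaping points are organised in curves called dynamic rays, which are labelled by sequences of integers called external addresses \cite{SZ}.

Such curves can accumulate in a complicated way. R.~Devaney \cite{De} showed that the points whose trajectories under $e^z$ stay in the strip $0\le\Im z\le\pi$ form, once compactified, an indecomposable continuum. R.~Devaney and X.~Jarque \cite{DJ} found rays of $e^z$ whose accumulation sets are indecomposable continua. L.~Rempe \cite{Rem} found such rays for a class of maps which includes all those with escaping singular value.

\L.~Pawelec and A.~Zdunik \cite{PZ} proved that many of these continua have Hausdorff dimension one. Their main theorem bounds the dimension of the set of points far from the origin whose trajectories stay in a thin set. They cut a left half-plane into zones by pulling back large discs along the singular trajectory, and define an induced map zone by zone. Then they estimate its branches with the Koebe theorem and build covers inductively. J.~Horbaczewska, R.~Opoka and \L.~Pawelec \cite{HOP} recently extended this scheme, for $\lambda=1$, to the set of points with any given itinerary. Unbounded itineraries are not treated here.

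The goal of this paper is a simpler proof of the theorem of \cite{PZ}. We look at a trajectory only at the moments when $R=|f^n(z)|$ is so large that the whole past is negligible: the product of all earlier moduli, with the small ones inverted, is at most $R^\varepsilon$. There are only $R^{O(\varepsilon)}$ such pasts, even if we ignore the dynamics and allow every sequence of grid squares. A thin set leaves about $R$ squares for the present position. The past and the present determine $z$ up to $R^{\varepsilon-1}$, and the bound on the dimension follows. It remains to check, one point at a time, that such moments occur.

Several ingredients are known. Covering by about $R$ pieces of size $1/R$ is the idea of B.~Karpi\'nska \cite{Ka}. For trajectories bounded away from $0$, dimension estimates in terms of products of moduli are given in \cite{BK}. Following the singular trajectory after a visit near $0$ goes back to M.~Lyubich \cite{Lyu} and M.~Rees \cite{Re}. It is also the mechanism of \cite{PZ}, and an elementary estimate of this kind appears in \cite[Section 3.2]{HOP}. The count and the summation in Section~\ref{dimension} are the classical Rankin trick and Hausdorff--Cantelli argument.

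The theorem is stated in Section~\ref{statement} and proved in Sections~\ref{dominant}--\ref{dimension}. This proof relies on no result from the literature. Section~\ref{application} contains the application to continua. Section~\ref{example} shows that the definition of a thin set printed in \cite{PZ} needs a small correction, described in Remark~\ref{compare}. The correction does not affect the continua.

\section{Statement of the technical result}\label{statement}

We write $z_n=f^n(z)$, $w_n=f^n(w)$ and $\beta_n=f^n(0)$, and we always assume that
\[
\beta_n\to\infty .
\]
Since $|\beta_{n+1}|=|\lambda|e^{\Re\beta_n}$, this means that $\Re\beta_n\to+\infty$. The \emph{super-growing} parameters of \cite{PZ} are those which satisfy, in addition, $\Re\beta_{n+1}\ge ce^{\Re\beta_n}$ for some $c>0$ and all large $n$.

Partition the plane into a grid $\mathcal Q$ of half-open squares of side $1/3$. Their diameter is smaller than $1/2$.

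\begin{dfn}\label{thin}
For $W\subset\C$, let $N_W(R)$ be the number of squares of $\mathcal Q$ which meet $W\cap\{|z|\le R\}$, and put
\[
d(W)=\limsup_{R\to\infty}\frac{\log_+N_W(R)}{\log R}.
\]
A closed set $W$ is \emph{thin} if $d(W)\le1$ and, for some $K>0$,
\begin{equation}\label{cone}
|z|\le K(|\Re z|+1)\quad\text{for all }z\in W.
\end{equation}
\end{dfn}

For instance, closed horizontal strips are thin.

\begin{rem}\label{compare}
In place of $d(W)\le1$, Definition~2 of \cite{PZ} asks that the sections $W\cap\{\Re z=r\}$ have diameter at most $|r|^{o(1)}$ as $|r|\to\infty$. What the proof there uses (see \cite[Section 3 and Lemma 8]{PZ}) is that $W\cap\{r\le\Re z<r+1\}$ is covered by $|r|^{o(1)}$ rectangles of size $1\times2\pi$. Summing over $r$, we see that this implies $d(W)\le1$. So Definition~\ref{thin} includes all the sets handled in \cite{PZ}.

The bound on single sections does not imply the bound on rectangles, because the section may move quickly with $r$. With the former bound alone the theorem is false, by Proposition~\ref{counter}.
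\end{rem}

\begin{dfn}
Put $\Lambda_W=\{z: z_n\in W\text{ for all }n\ge0\}$ and $Y_M=\{z:|\Re z|\ge M\}$. Let $\Lambda_{W,ubd}$ be the set of points of $\Lambda_W$ with unbounded trajectory.
\end{dfn}

\begin{thm}\label{main}
Assume that $f^n(0)\to\infty$, and let $W$ be a closed set satisfying \eqref{cone}. Then, for all large $M$,
\[
\dim_H(\Lambda_W\cap Y_M)\le\dim_H(\Lambda_{W,ubd})\le d(W).
\]
In particular, both dimensions are at most $1$ if $W$ is thin.
\end{thm}

For a super-growing $\lambda$ and a thin $W$ this gives Theorem~4 and Corollary~5 of \cite{PZ}. Until the end of Section~\ref{dimension}, the set $W$ is as in Theorem~\ref{main}. Note that $\Lambda_W$ is closed and $f(\Lambda_W)\subset\Lambda_W$.

\section{Dominant times}\label{dominant}

For $|u|\le\frac12$ we have $\frac12|u|\le|e^u-1|\le2|u|$. Also, $w_{k+1}-z_{k+1}=z_{k+1}(e^{w_k-z_k}-1)$. Hence, if $|w_k-z_k|\le\frac12$ for $0\le k<n$, then
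\begin{equation}\label{basic}
2^{-n}|z_1\cdots z_n|\,|w-z|\le|w_n-z_n|\le2^n|z_1\cdots z_n|\,|w-z|.
\end{equation}

\begin{dfn}
For $z\ne0$ put
\[
\wt z=2\max(|z|,1/|z|)\ge2,\qquad P_n(z)=\wt{z_0}\wt{z_1}\cdots\wt{z_{n-1}}.
\]
An integer $n\ge1$ is an \emph{$\varepsilon$-dominant time} for $z$ if $P_n(z)\le|z_n|^\varepsilon$.
\end{dfn}

Since $P_n(z)\ge2^n$, the points $z_n$ tend to infinity along any infinite sequence of $\varepsilon$-dominant times. The following proposition is all that we need to know about the dynamics.

\begin{prop}\label{often}
For every $\varepsilon\in(0,1)$ there is $M_\varepsilon>0$ such that each $z\in\Lambda_W$ with $|z|\ge M_\varepsilon$ has infinitely many $\varepsilon$-dominant times.
\end{prop}

\section{Existence of dominant times}\label{existence}

\begin{lem}\label{once}
Let $\varepsilon>0$. Every $z\in\Lambda_W$ of sufficiently large modulus has an $\varepsilon$-dominant time.
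\end{lem}

\begin{proof}
By \eqref{cone}, it is enough to let $z$ run through a sequence in $\Lambda_W$ with $\Re z\to+\infty$ or with $\Re z\to-\infty$. In the first case $n=1$ is eventually $\varepsilon$-dominant, because $P_1(z)\le2K(\Re z+1)$ and $|z_1|=|\lambda|e^{\Re z}$.

Let $\Re z\to-\infty$ and put $w=f(z)$. Then $w\to0$, and $zw\to0$ by \eqref{cone}, so eventually $\wt z\le\wt w=2/|w|$. Since $\Lambda_W$ is closed, it contains $0$, and \eqref{cone} holds for all $\beta_j$. Fix $\eta\in(0,\frac14]$ such that
\begin{equation}\label{sector}
\Re\beta_j\ge3\eta|\beta_j|\quad\text{for all large }j.
\end{equation}

Let $q$ be the first index with $|w_q-\beta_q|>\eta$. It exists by the lower bound in \eqref{basic} for the points $0$ and $w$, because $w\neq0$ and $2^{-n}|\beta_1\cdots\beta_n|\to\infty$. By continuity, $q\to\infty$ as $w\to0$. Put $B=\wt{\beta_1}\cdots\wt{\beta_q}$. The upper bound in \eqref{basic} gives $\eta<B|w|$, so
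\[
\wt z\le\wt w\le2B/\eta .
\]
For $1\le j\le q$ we have
\[
|w_j-\beta_j|=|\beta_j|\,|e^{w_{j-1}-\beta_{j-1}}-1|\le2\eta|\beta_j|.
\]
Hence $\wt{w_j}\le2\wt{\beta_j}\le\wt{\beta_j}^2$ and, by \eqref{sector}, $\Re w_q\ge\eta|\beta_q|$. Therefore
\[
P_{q+2}(z)=\wt z\wt w\wt{w_1}\cdots\wt{w_q}\le4\eta^{-2}B^4,
\qquad
|z_{q+2}|=|f(w_q)|\ge|\lambda|e^{\eta|\beta_q|}.
\]
Finally, \eqref{sector} gives $|\beta_{j+1}|\ge2|\beta_j|$ for large $j$. So, for large $q$, we have $B\le\wt{\beta_q}^q$ and $q=O(\log|\beta_q|)$. Thus $\log B=O(\log^2|\beta_q|)=o(|\beta_q|)$, and the time $q+2$ is eventually $\varepsilon$-dominant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{often}]
Choose $M_\varepsilon$ so that every $z\in\Lambda_W$ with $|z|\ge M_\varepsilon$ has an $\frac\varepsilon2$-dominant time. Such a time is also $\varepsilon$-dominant. If $n$ is any $\varepsilon$-dominant time for $z$, then $|z_n|\ge P_n(z)\ge|z|\ge M_\varepsilon$. So $z_n$ has an $\frac\varepsilon2$-dominant time $m$, and
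\[
P_{n+m}(z)=P_n(z)P_m(z_n)\le|z_n|P_m(z_n)\le P_m(z_n)^2\le|z_{n+m}|^\varepsilon.
\]
Thus $n+m$ is again $\varepsilon$-dominant for $z$.
\end{proof}

\section{Estimates of the dimension}\label{dimension}

\begin{proof}[Proof of Theorem~\ref{main}]
For $Q\in\mathcal Q$ let $\wt Q=\inf\{\wt z:z\in Q,\ z\neq0\}$. Since $\wt Q\ge2$ and $\sum_Q\wt Q^{-3}<\infty$, there is an absolute constant $p$ with $\sum_Q\wt Q^{-p}\le\frac12$. The number of sequences $(Q_0,\dots,Q_{n-1})$, of all lengths $n\ge1$, with $\wt{Q_0}\cdots\wt{Q_{n-1}}\le x$ is therefore at most
\begin{equation}\label{count}
x^p\sum_{n\ge1}\Big(\sum_Q\wt Q^{-p}\Big)^n\le x^p.
\end{equation}

Fix $\varepsilon\in(0,1)$. Let $E(R)$ be the set of $z\in\Lambda_W\setminus\{0\}$ which have an $\varepsilon$-dominant time $n$ with $R\le|z_n|<2R$. Choose one such $n$ for each $z\in E(R)$, and group the points according to the sequence of squares containing $z_0,\dots,z_n$. By \eqref{count}, and since $z_n\in W$, there are at most $(2R)^{p\varepsilon}N_W(2R)$ groups. If $z$ and $w$ are in the same group, then \eqref{basic} gives
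\[
1\ge|w_n-z_n|\ge\frac{|z_n|}{P_n(z)}\,|w-z|\ge R^{1-\varepsilon}|w-z|.
\]
Here we used $|z_k|/2\ge1/\wt{z_k}$ for $0<k<n$, and $1/2\ge1/\wt{z_0}$. So each group has diameter at most $R^{\varepsilon-1}$.

By Proposition~\ref{often}, the set $A_\varepsilon=\Lambda_W\cap\{|z|\ge M_\varepsilon\}$ lies in $\bigcup_{j\ge J}E(2^j)$ for every $J$. If $(1-\varepsilon)s>d(W)+p\varepsilon$, then its $s$-dimensional Hausdorff measure is at most
\[
\lim_{J\to\infty}\sum_{j\ge J}2^{(j+1)p\varepsilon}\,N_W(2^{j+1})\,2^{-j(1-\varepsilon)s}=0.
\]
Hence $\dim_H(A_\varepsilon)\le(d(W)+p\varepsilon)/(1-\varepsilon)$.

Since $f$ is locally bi-Lipschitz, the same bound holds for $\Lambda_{W,ubd}\subset\bigcup_kf^{-k}(A_\varepsilon)$. Letting $\varepsilon\to0$, we get $\dim_H(\Lambda_{W,ubd})\le d(W)$. Finally, $\Lambda_W\cap Y_M\subset A_{1/2}\subset\Lambda_{W,ubd}$ for $M\ge M_{1/2}$.
\end{proof}

\section{Application to indecomposable continua}\label{application}

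We now recover Theorems 17 and 19 and Corollary 20 of \cite{PZ}. The reduction is the one used there: apart from at most one point, each continuum lies in $\Lambda_{W,ubd}$ for a horizontal strip $W$.

In this section we assume that $\beta_n\to\infty$ and that $\Im\beta_n$ is bounded. Let $F(t)=e^t-1$ and let $\sigma$ be the shift on addresses. We use the following standard facts about the rays $g_{\underline s}:(\tau_{\underline s},\infty)\to\C$, where $\tau_{\underline s}\ge0$. The first three are from \cite{SZ} (see also the summary in \cite[Section 2]{FS}), and the last is from \cite{V}.
\begin{enumerate}
\item[(a)] The rays are pairwise disjoint injective curves of escaping points, and $f(g_{\underline s}(t))=g_{\sigma\underline s}(F(t))$.
\item[(b)] For every $A$ there is $T$ such that $g_{\underline s}(t)$ is defined and $|g_{\underline s}(t)-t|\le T$ whenever $\sup_n|s_n|\le A$ and $t\ge T$.
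\item[(c)] We have $0=g_{\underline r}(t_0)$ for a bounded address $\underline r$ and some $t_0>\tau_{\underline r}$. (This is the classification of escaping points, \cite[Corollary 6.9]{SZ}. The address is bounded because $\Im\beta_n$ is, and escaping endpoints occur only at unbounded addresses.) For $\gamma=g_{\underline r}([t_0,\infty))$, the components of $f^{-1}(\gamma)$ are the rays $g_{k\underline r}$, $k\in\mathbb Z$.
\item[(d)] The rays are smooth curves; in particular, $\gamma$ has a tangent at $0$.
\end{enumerate}

By (b) and (d), a continuous branch of the argument is bounded on $\gamma\setminus\{0\}$. So the rays $g_{k\underline r}$ are the translates, by $2\pi i\mathbb Z$, of one curve with bounded imaginary part. As in \cite{Rem}, they cut the plane into open strips $S_k$, each mapped conformally onto $\C\setminus\gamma$. For a sequence of integers $\underline k=(k_n)$ put
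\[
H_{\underline k}=\{z:z_n\in\overline{S}_{k_n}\text{ for all }n\ge0\}.
\]

\begin{lem}\label{itinerary}
At most one point of $H_{\underline k}$ has a bounded trajectory. If $\underline k$ is bounded, then $\dim_H(H_{\underline k})\le1$.
\end{lem}

\begin{proof}
We use the usual contraction of the hyperbolic metric. By (a), any two of the arcs $f^n(\gamma)$ are disjoint or nested. By (b), each of them tends to infinity, and only finitely many meet a given compact set. Hence $U=\C\setminus\bigcup_{n\ge0}f^n(\gamma)$ is a hyperbolic domain. It contains all non-escaping points. The branch $\C\setminus\gamma\to S_k$ of $f^{-1}$ maps $U$ into its proper subset $U\cap S_k$. By the Schwarz--Pick lemma, it strictly decreases the hyperbolic distance between distinct points of $U$.

Fix $R$ and consider the pairs $(z,w)$ such that, for every $n$, the points $z_n$ and $w_n$ have modulus at most $R$ and lie in a common closed strip. These pairs form a compact subset of $U\times U$, forward invariant under $f\times f$. If it is non-empty, take a pair at maximal hyperbolic distance. Its points lie in a common open strip, because the boundaries of the strips escape. If they were distinct, their images would be further apart, so they coincide. This proves the first claim.

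If $\underline k$ is bounded, then $H_{\underline k}\subset\Lambda_W$ for a closed horizontal strip $W$. The second claim now follows from Theorem~\ref{main}.
\end{proof}

\begin{thm}[Pawelec--Zdunik]\label{continua}
Assume that $f^n(0)\to\infty$ with bounded imaginary parts. Then the closure of every ray with bounded address has Hausdorff dimension $1$. So do the continua constructed for $f$ in \cite[Section 5]{Rem} and, for $\lambda=1$, those of \cite{DJ} and \cite{De}.
\end{thm}

\begin{proof}
All these sets contain arcs, so only the upper bound is needed. Let $\underline s$ be bounded. By (a) and (c), each ray $g_{\sigma^n\underline s}$ lies in a closed strip $\overline S_{k_n}$. By (b), all these rays meet a fixed disc, so the sequence $\underline k$ is bounded. The closure of $g_{\underline s}$ lies in $H_{\underline k}$, and Lemma~\ref{itinerary} applies.

The continua of \cite{DJ} are accumulation sets of rays with bounded addresses. The same is true of those of \cite{Rem}, since $\underline r$ is bounded (see \cite[Theorem 5.1]{Rem} and the addresses in its proof). Finally, for $\lambda=1$ we have $\gamma=[0,\infty)$ and $S_0=\{0<\Im z<2\pi\}$, so the set considered in \cite{De} lies in $H_{(0,0,\dots)}$.
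\end{proof}

\section{On the definition of a thin set}\label{example}

We finish with the example announced in Remark~\ref{compare}. It is not used in the proofs above.

\begin{prop}\label{counter}
Let $f(z)=e^z$. There is a closed set $W$ satisfying \eqref{cone}, whose vertical sections all have diameter at most $1$, such that $\dim_H(\Lambda_W\cap Y_M)\ge\frac43$ for every $M$.
\end{prop}

\begin{proof}
Let $I=[0,1]+i[0,1]$. For integers $m\ge5$ and $0\le j,k,l<m$, call the square
\[
m+2\pi ij+\frac{k+il}{m}+\frac{j}{m^2}+\frac{1}{2m^2}I\ \subset\ m+2\pi ij+I
\]
a \emph{tile of level $m$}. The union $W$ of all tiles is closed and satisfies \eqref{cone}. The real parts of a tile fill the interval $m+m^{-2}(km+j+[0,\frac12])$, and any point of this interval determines $m$ and $j$. So the vertical sections of $W$ have diameter at most $1$. A tile of level $m$ is at distance at least $1/(2m)$ from any other tile. Indeed, the gap to another tile of the same or a higher level is at least $1/m-5/(2m^2)$.

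Below, $c$ and $C$ denote positive absolute constants. Let $T$ be a tile of large level $m$, and call the tiles contained in $f(T)$ its \emph{successors}. The set $f(T)$ is an annular sector in $\{e^m\le|z|\le e^{m+1},\ 0\le\arg z\le1\}$, so the levels of the successors lie in $[e^m/2,3e^m]$. It contains a disc of radius $ce^m/m^2$, and hence at least $ce^{2m}/m^4$ squares $m'+2\pi ij+I$ with integers $m',j$. Each of them has $0\le j<m'$ and so contains $(m')^2$ tiles. Thus $T$ has at least $ce^{4m}/m^4$ successors.

Fix a tile $T_0\subset Y_M$ of large level, and choose each $T_{n+1}$ uniformly at random among the successors of $T_n$. By compactness and \eqref{basic}, exactly one point $z$ satisfies $z_n\in T_n$ for all $n$. Let $X\subset\Lambda_W\cap Y_M$ be the set of points obtained in this way, and let $\mu$ be the distribution of $z$.

Fix $z\in X$, with tiles $T_n$ of levels $m_n$. Put $D_n=2^n|z_1\cdots z_n|$, and let $Z_n\subset X$ be the set of points whose first tiles are $T_0,\dots,T_n$. Since $m_n\le|z_n|\le Cm_n$ and $e^{m_n}/2\le m_{n+1}\le3e^{m_n}$, we have
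\[
D_n=m_n^{1+o(1)},\qquad D_{n+1}\le Cm_{n+1}D_n,\qquad
\mu(Z_n)\le C\,\frac{m_{n-1}^4}{m_n^4}=m_n^{-4+o(1)}.
\]
If $w\in X\setminus Z_n$, apply \eqref{basic} at the first time when the tiles of $w$ and $z$ differ. For large $n$ this gives $|w-z|\ge(2m_nD_n)^{-1}>m_n^{-3}$.

For small $r$, choose $n$ with $m_{n+1}^{-3}\le r<m_n^{-3}$. Then $X\cap B(z,r)\subset Z_n$, so by \eqref{basic} the map $f^{n+1}$ sends this set into $B(z_{n+1},D_{n+1}r)$. The successors of $T_n$ are $c/m_{n+1}$-separated, so this disc meets at most $C(1+m_{n+1}^2D_nr)^2$ of them. Therefore
\begin{align*}
\mu(B(z,r))&\le C\mu(Z_n)\,\frac{m_n^4}{m_{n+1}^4}\,(1+m_{n+1}^2D_nr)^2\\
&\le m_n^{o(1)}\big(m_{n+1}^{-4}+m_n^2r^2\big)\le r^{4/3-o(1)}.
\end{align*}
So $\mu(B(z,r))/r^s\to0$ as $r\to0$, for every $z\in X$ and every $s<\frac43$. The mass distribution principle \cite[Proposition 4.9]{Fa} gives $\dim_H(X)\ge\frac43$.
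\end{proof}

\end{document}
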